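\documentclass[centertags,leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem,fullpage,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bQl}{{\overline{\QQ}_\ell}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\MC}{{\rm MC}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\1}{{\bf 1}}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[subsection]
\newtheorem{cor}[thm]{Corollary.}
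\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition.}
\newtheorem{rem}[thm]{Remark.}}
\numberwithin{equation}{section}

\title{On vanishing cycles and the determinant of the middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Dettweiler's theorems on the local monodromy and the
Frobenius determinant of the middle convolution $\MC_\chi$ of a tame sheaf,
including the permanence of at most quadratic determinants. Each local term is
computed on a sheaf with a single finite singularity, where a rescaling turns it
into a Jacobi sum or a Gau{\ss} sum. Neither local Fourier transforms nor the
theory of local $\epsilon$-constants are used.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a finite field and let $\cL_\chi$ be the Kummer sheaf of a nontrivial
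character $\chi$ of $k^\times$. Katz' middle convolution sends a perverse sheaf
$K$ on $\AA^1_k$ to
$$\MC_\chi(K)={\rm Im}\left(K*_!\cL_\chi[1]\to K*_*\cL_\chi[1]\right).$$
Its effect on the inertia groups was found by Katz (\cite{Katz96}, Cor.~3.3.6),
and its effect on Frobenius elements by Dettweiler \cite{De}.\\

This article offers a shorter route to the three main results of \cite{De}. For
a tame irreducible middle extension $K$ we prove:
\begin{enumerate}
\item a description of the vanishing cycles of $\MC_\chi(K)$, with their
Frobenius action (Thm.~\ref{thmlocal}; this is \cite{De}, Thm.~3.2.2);
\item a formula for the Frobenius determinants of $\MC_\chi(K)$
(Thm.~\ref{thmdet}; this is \cite{De}, Thm.~4.2.3 and Cor.~4.2.4, with signs
adjusted as explained in Rem.~\ref{remsigns});
\item for quadratic $\chi$, the permanence under $\MC_\chi$ of having an at most
quadratic determinant up to Tate twist (Thm.~\ref{thmquad}; this is \cite{De},
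Thm.~4.2.5).
\end{enumerate}
Dettweiler and Reiter \cite{DR23} use the last result to realize special linear
groups as Galois groups over $\QQ(t)$.\\

In \cite{De}, the first result comes from Laumon's local Fourier transforms,
their inversion and the principle of stationary phase. The second comes from
Deligne's local constants and Laumon's product formula. We quote none of these.
Instead we use one device twice. If a kernel has no vanishing cycles against
constant sheaves, then the contribution of a singularity $s$ depends only on the
local monodromy at $s$ modulo its invariants. This quotient extends to a sheaf on
$\GG_m$, for which a rescaling of the variable computes the integral. For the
kernel $\cL_\chi(y-x)$ this gives (i), as a single formula in place of three
cases. For the kernel $\cL_\psi(-tx)$ it proves, in about a page, the case of the
product formula that is needed for (ii). Apart from the general formalism of
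\'etale cohomology and classical facts on Gau{\ss} sums, we rely only on Katz'
theorem that $\MC_\chi$ is well defined and preserves irreducibility.\\

The ideas have the following origins. Local convolution is due to Deligne and
Laumon (\cite{Laumon}, 2.7). Deligne's treatment of the tame case is presented in
\cite{Illusie}, Section~5, and Prop.~\ref{propB} should be seen as an instance of
it with a direct proof. The localization in Lem.~\ref{lemloc} has counterparts in
\cite{Rojas} and \cite{DRHodge}. Comparing the determinant of a Fourier transform
at $0$ and at $\infty$ is Laumon's strategy (\cite{Laumon}, 3.4; see also
\cite{KatzBourbaki}), and Lem.~\ref{lemAS} is a known vanishing statement
(\cite{KatzLaumon}; \cite{Laumon}, 1.3.1.2 and 2.3.3.1). Section~\ref{secprod} is
thus a pared-down, self-contained form of his argument for tame sheaves. What we
add is the observation that these few steps suffice for all three theorems.

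\section{Notation and conventions}

\subsection{General notation.}
Let $k=\FF_q$ and $k_d=\FF_{q^d}$, and let $\ell$ be a prime not dividing $q$.
Sheaves are constructible $\bQl$-sheaves, cohomology is taken over $\bar k$, and
Frobenius elements are geometric. The determinant of a complex is the alternating
product of the determinants of its cohomology. We write $E(f)$ for the pullback
of $E$ along a function $f$, and $\alpha^{\deg}$ for the geometrically constant
sheaf of rank one with Frobenius eigenvalue $\alpha$. The direct image along a
finite extension of constants $k'/k$ is denoted $\Ind_{k'/k}$. It does not change
$\det(-\Frob)$. At a closed point $s$ of a curve, $G_s$ is the decomposition
group, $I_s$ the inertia group, and $E_{\bar\eta_s}$ the generic stalk of $E$ as
a $G_s$-module. All definitions below apply to finite extensions of $k$ as well.

\subsection{Gau{\ss} sums.}
(\cite{SGA45}, Sommes trig., \S4) Fix a nontrivial additive character $\psi$ of
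$k$ and a nontrivial character $\chi$ of $k^\times$. Over extensions of $k$ they
are composed with the trace and the norm, respectively. For a character $\rho$ of
$k^\times$, the sheaves $\cL_\psi$ on $\AA^1$ and $\cL_\rho$ on $\GG_m$ have the
trace functions $\psi$ and $\rho$. The complex
$R\Gamma_c(\GG_m,\cL_\rho\otimes\cL_\psi)$ is a line in degree $1$ on which
Frobenius acts by
$$g(\rho)=-\sum_{a\in k^\times}\rho(a)\psi(a).$$
Hence passing to $k_d$ raises $g(\rho)$ to the $d$-th power. One has $g(\1)=1$ and
\begin{equation}\label{eqgauss}
g(\rho)g(\rho^{-1})=\rho(-1)q\qquad(\rho\neq\1).
\end{equation}
We put
$$\beta(\rho)=\frac{g(\rho)g(\chi)}{g(\rho\chi)}.$$
If $\rho\chi\neq\1$, this is the Jacobi sum $-\sum_{u\neq0,1}\rho(u)\chi(1-u)$.

\subsection{Tame modules.}
A smooth sheaf on $\AA^1$ which is tame at $\infty$ is geometrically constant.
A {\it tame module} over $k$ is a smooth sheaf on $\GG_{m,k}$ which is tame at
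$0$ and $\infty$. {\it We always extend tame modules by zero to $\AA^1$.}
Restriction identifies tame modules with tame $G_0$-modules, and also with tame
$G_\infty$-modules (\cite{Laumon}, 2.2.2). The group acting is
$I^t\rtimes{\rm Gal}(\bar k/k)$. We denote by $\theta$ a generator of the
procyclic group $I^t$, and by $\sigma$ the Frobenius element at $1\in\GG_m$.

The irreducible tame modules are the $\Ind_{k'/k}(\cL_\rho\otimes\alpha^{\deg})$,
where $\rho$ is a character of $k'^\times$ with $[k':k]$ distinct conjugates over
$k$. If the composition factors of $W$ are given by the triples
$(k_i',\rho_i,\alpha_i)$, then $\det(-\sigma,W)=\prod_i(-\alpha_i)$, and we
{\it define}
\begin{equation}\label{eqeps}
g(W)=\prod_i g(\rho_i),\qquad
\epsilon_0(W)=\prod_i\bigl(-\rho_i(-1)g(\rho_i)\alpha_i\bigr)
=\pm\, g(W)\det(\sigma,W).
\end{equation}

Let $\cJ_n$ be the tame module on which $\theta$ is a single unipotent Jordan
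block of length $n$, and whose $I^t$-invariants are fixed by $\sigma$. Its
composition factors are the $(q^j)^{\deg}$ with $0\leq j<n$. It is unique, since
the powers of $\log\theta$ carry a $q^{n-1}$-eigenvector of $\sigma$ to a basis.

\subsection{Vanishing cycles.}
For a complex $C$ on a smooth curve $Y$ and a closed point $y$, put
$\Phi_y(C)={\rm Cone}(C_{\bar y}\to C_{\bar\eta_y})$. This vanishes if and only if
the cohomology sheaves of $C$ are smooth at $y$. For perverse $C$ it is
concentrated in degree $-1$, so $\Phi_y[-1]$ is exact on perverse sheaves.

Let $F$ be a smooth tame sheaf on a dense open $j:U\hookrightarrow\AA^1$. For a
closed point $s$ of $\AA^1$ we view
$$W_s(F):=\Phi_s(j_*F)=F_{\bar\eta_s}/F_{\bar\eta_s}^{I_s}$$
as a tame module over $k(s)$, by means of the uniformizer $x-s$. On the
henselization at $s$ there is an exact sequence
\begin{equation}\label{eqmodel}
0\to A\to j_*F\to W_s(F)(x-s)\to0,
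\end{equation}
where $A$ is the geometrically constant sheaf with stalk $F_{\bar\eta_s}^{I_s}$.

For a complex $M$ on $\PP^1\times Y$, let $R\Phi(M)$ denote the vanishing cycles
with respect to the projection $\pr$ to $Y$. We call $M$ {\it split} at a point
if, near this point, it is the tensor product of a smooth sheaf with a complex
pulled back from $\PP^1$. We use the following standard facts (\cite{SGA7}, 2.1;
\cite{SGA45}, Th.~finitude, 2.16).

\begin{prop}\label{propvan}{\rm (Grothendieck, Deligne)}
\begin{enumerate}
\item The functor $R\Phi$ is triangulated. It commutes with tensoring by smooth
sheaves and with proper direct images over $Y$. Its stalk at a point depends only
on the restriction of $M$ to the henselization at that point.
\item If $M$ is split at a point, then $R\Phi(M)$ vanishes there.
\item If $y\in Y(k)$ and $R\Phi(M)$ has finite support in the fibre over $y$,
then, compatibly with $G_y$,
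$$\Phi_y(R\pr_*M)=\bigoplus_{x\in\PP^1(\bar k)}R\Phi(M)_{(x,y)}.$$
\end{enumerate}
\end{prop}

\section{Convolution with a Kummer sheaf}

\subsection{Definitions.}
For a sheaf $E$ on $\AA^1$ and $?\in\{!,*\}$, put
$$C_?(E)=R\pr_{?}\bigl(E(x)\otimes\cL_\chi(y-x)\bigr),\qquad
\pr:\AA^2_{x,y}\to\AA^1_y.$$
If $E[1]$ is perverse, then so are the $C_?(E)[2]$ (\cite{Katz96}, Cor.~2.6.10),
and $\MC_\chi(E[1])$ is the image of $C_!(E)[2]\to C_*(E)[2]$.

\begin{prop}\label{propkatz}{\rm (Katz, \cite{Katz96}, 2.9.7, 2.9.8)}
Over $\bar k$, the functor $\MC_\chi$ permutes the isomorphism classes of
irreducible perverse sheaves other than the $\cL_\psi(ax)[1]$, $a\in\bar k$. The
inverse permutation is $\MC_{\chi^{-1}}$. The punctual sheaf $\delta_a$ is sent
to $\cL_\chi(x-a)[1]$, and $\cL_{\chi^{-1}}(x-a)[1]$ is sent to $\delta_a$.
\end{prop}

From now on, $S$ is a finite set of closed points of $\AA^1_k$, and
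$j:U=\AA^1\setminus S\hookrightarrow\AA^1$ is the inclusion.

\begin{defn}\label{defadm}
An irreducible smooth sheaf $F$ on $U$, tame at $S\cup\infty$, is
{\it admissible} for $\chi$ if none of its geometric constituents is constant or
a translate of $\cL_{\chi^{-1}}$. It is in {\it standard form} for $\chi$ if, in
addition, $F\otimes\cL_\chi$ is unramified at $\infty$.
\end{defn}

These are the hypotheses of \cite{De}. If $F$ is not geometrically irreducible,
the exclusions made there have to be read for its constituents, because otherwise
$\MC_\chi(j_*F[1])$ can be zero or punctual.

\subsection{Localization on the diagonal.}
The singularities of a convolution arise only on the line $x=y$:

\begin{lem}\label{lemloc}
For every sheaf $E$ on $\AA^1$, the formation of $C_!(E)$ and $C_*(E)$ commutes
with passage to fibres. For $s\in\AA^1(k)$ one has
$$\Phi_s(C_!(E))\stackrel{\sim}{\longrightarrow}\Phi_s(C_*(E))
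=R\Phi\bigl(E(x)\otimes\cL_\chi(y-x)\bigr)_{(s,s)},$$
and this vanishes if $E$ is smooth at $s$.
\end{lem}

\proof Let $\iota:\AA^1\to\PP^1$ be the inclusion and let
$M_?=R(\iota\times1)_?(E(x)\otimes\cL_\chi(y-x))$, so that $C_?(E)=R\pr_*M_?$.
The sheaf $\cL_\chi(1-y/x)$ is smooth along $\infty\times\AA^1$. Near this line,
smooth base change and the projection formula therefore give
$$M_?=R\iota_?\bigl(E\otimes\cL_\chi(-x)\bigr)\otimes\cL_\chi(1-y/x),$$
with the first factor pulled back from $\PP^1$. The same formula holds on each
fibre, so the first claim follows from proper base change. Moreover, $M_?$ is
split away from the diagonal, and Prop.~\ref{propvan} gives the displayed
isomorphisms. If $E$ is smooth at $s$, the stalk in question is
$E_{\bar s}\otimes\Phi_s(C_!(\bQl))$. But $C_!(\bQl)=0$, because
$R\Gamma_c(\GG_m,\cL_\chi)=0$. \Endproof

For a point $y$ of $U$, let $F_y$ denote the direct image on $\PP^1$ of the smooth
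sheaf $F(x)\otimes\cL_\chi(y-x)$ on $U\setminus y$.

\begin{cor}\label{corH}
Let $F$ be admissible for $\chi$.
\begin{enumerate}
\item One has $\MC_\chi(j_*F[1])=j_*H[1]$, with $H$ irreducible and smooth on $U$
and $H_{\bar y}=H^1(\PP^1,F_y)$. No geometric constituent of $H$ is of the form
$\cL_\psi(ax)$ or $\cL_\chi(x-a)$ with $a\in\bar k$.
\item If $F$ is in standard form, then $H\otimes\cL_{\chi^{-1}}$ is unramified at
$\infty$.
\end{enumerate}
\end{cor}

\proof (i) Since ${\rm Gal}(\bar k/k)$ is procyclic, $j_*F[1]$ is geometrically a
sum of pairwise non-isomorphic irreducible objects, permuted transitively by
Frobenius. By Prop.~\ref{propkatz} the same holds for its middle convolution,
which is therefore irreducible, and no constituent is punctual or of the two
listed forms. By Lem.~\ref{lemloc}, applied over the finite extensions of $k$,
the middle convolution is smooth on $U$, and $H_{\bar y}$ is the image of
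$$H^1_c(\AA^1,F_y)\twoheadrightarrow H^1(\PP^1,F_y)\hookrightarrow H^1(\AA^1,F_y).$$

(ii) Put $\tau=1/y$, and let $F'$ be the smooth extension of
$F\otimes\cL_\chi(-x)$ across $\infty$. Define a sheaf $M$ on
$\PP^1_x\times\AA^1_\tau$ by gluing
$$j_*F(x)\otimes\cL_\chi(1-\tau x)\ \textrm{ for }x\neq\infty
\qquad\textrm{and}\qquad
F'(x)\otimes\cL_\chi(\tau-1/x)\ \textrm{ near }x=\infty.$$
By (i), $R^1\pr_*M$ is generically $H\otimes\cL_{\chi^{-1}}$. Over $\tau=0$, the
sheaf $M$ is split at each finite $x$. It has no vanishing cycles at $x=\infty$
either, by the last assertion of Lem.~\ref{lemloc} in the coordinates
$(1/x,\tau)$. So $R^1\pr_*M$ is smooth at $\tau=0$. \Endproof

\section{Jacobi sums and local monodromy of the middle convolution}

\subsection{Convolution of a tame module.}
We first treat a single singularity. We use $C_*$ rather than $C_!$ because its
stalk at $0$ vanishes for every tame module.

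\begin{prop}\label{propB}
For a tame module $W$ one has $C_*(W)=B(W)[-1]$, where $B(W)$ is a tame module.
The functor $B$ is exact, and $B(W)\simeq W\otimes\cL_\chi$ as $I^t$-modules.
Moreover,
\begin{equation}\label{eqB}
B\bigl(\cJ_n\otimes\Ind_{k'/k}(\cL_\rho\otimes\alpha^{\deg})\bigr)\simeq
\cJ_n\otimes\Ind_{k'/k}\bigl(\cL_{\rho\chi}\otimes(\beta(\rho)\alpha)^{\deg}\bigr).
\end{equation}
\end{prop}

\proof The stalk of $C_*(W)$ at $y$ is $R\Gamma(\AA^1,W(x)\otimes\cL_\chi(y-x))$.
It has no $H^0$, as the sheaf is a smooth sheaf extended by zero, and no $H^2$,
as $\AA^1$ is affine. By tameness, its Euler characteristic is $0$ for $y=0$ and
$-\rk W$ for $y\neq0$. Together with Lem.~\ref{lemloc}, this shows that
$C_*(W)=B(W)[-1]$, where $B(W)$ is smooth of rank $\rk W$ on $\GG_m$ and zero
at $0$. In particular, $B$ is exact. The substitution $x=yu$ gives
$$B(W)=\cL_\chi\otimes B'(W),\qquad
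B'(W)=R^1\pr_{*}\bigl(W(yu)\otimes\cL_\chi(1-u)\bigr).$$

For $W=\cL_\rho$ the variables separate, and
$$B'(\cL_\rho)=\cL_\rho\otimes
H^1\bigl(\AA^1,\cL_\rho(u)\otimes\cL_\chi(1-u)\bigr).$$
Frobenius acts on the last factor by $\beta(\rho)$. Indeed, if $\rho\chi\neq\1$,
then $H^1=H^1_c$, and the trace formula gives the Jacobi sum. If $\rho\chi=\1$,
the trace on $R\Gamma_c$ is $\sum_{u\neq0,1}\chi(1/u-1)=-\chi(-1)$, and the
cohomology of $I_\infty$ adds $\chi(-1)(1-q)$. The eigenvalue on $H^1$ is then
$\chi(-1)q=\beta(\rho)$. By the projection formula, $B$ commutes with $\Ind$ and
with tensoring by $\alpha^{\deg}$. This proves \eqref{eqB} for $n=1$, and by
exactness $B(W)$ is always tame.

Now work over $\bar k$. Since $I^t$ is abelian, $\theta$ defines an automorphism
$\theta_W$ of the sheaf $W$. The monodromy of $\theta$ on $B'(W)$ is
$B'(\theta_W)$. To see this, reduce a lattice in $W$ modulo a power of $\ell$, so
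that $I^t$ acts through some $\mu_m$. On the cover $y=z^m$ the sheaf $W(yu)$
becomes $W(u)$, and a deck transformation $\zeta\in\mu_m$ acts on it as $\zeta$
acts on $W$. Take cohomology in $u$ and pass to the limit. As $B'$ is linear,
exact and preserves ranks, $B'(\theta_W)$ has the same Jordan form as $\theta_W$.
Hence $B'(W)\simeq W$ as $I^t$-modules.

It follows that $\theta$ is a single unipotent block on
$B'(\cJ_n\otimes\cL_\rho)\otimes B'(\cL_\rho)^{-1}$. By exactness, this module
contains the trivial one. So it is $\cJ_n$, and \eqref{eqB} follows. \Endproof

\subsection{The local monodromy.}
The general case reduces to the one just treated.

\begin{thm}\label{thmlocal}{\rm (Dettweiler)}
Let $F$ be admissible for $\chi$, let $\MC_\chi(j_*F[1])=j_*H[1]$ be as in
Cor.~\ref{corH}, and let $s\in S$. Then $H$ is tame at $s$, and
$W_s(H)\simeq B(W_s(F))$ over $k(s)$. In particular, a decomposition into
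indecomposable modules
$$W_s(F)=\bigoplus_i\cJ_{n_i}\otimes
\Ind_{k_i'/k(s)}\bigl(\cL_{\rho_i}\otimes\alpha_i^{\deg}\bigr)$$
gives the decomposition into indecomposable modules
$$W_s(H)\simeq\bigoplus_i\cJ_{n_i}\otimes
\Ind_{k_i'/k(s)}\bigl(\cL_{\rho_i\chi}\otimes(\beta(\rho_i)\alpha_i)^{\deg}\bigr).$$
\end{thm}

\proof Extend the constants to $k(s)$ and translate $s$ to $0$. Put $W=W_0(F)$.
The exactness of $\Phi_0[-1]$ and Lem.~\ref{lemloc} give
$$W_0(H)[-1]=R\Phi\bigl(j_*F(x)\otimes\cL_\chi(y-x)\bigr)_{(0,0)}.$$
By the same lemma, the subsheaf $A$ in \eqref{eqmodel} contributes nothing to the
right hand side. So we may replace $j_*F$ by $W$, and obtain
$\Phi_0(C_*(W))=B(W)[-1]$. Now apply Prop.~\ref{propB}. The new summands are
indecomposable because $\rho_i\chi$ has as many conjugates as $\rho_i$. Finally,
$H_{\bar\eta_0}$ is tame, being an extension of $B(W)$ by an unramified module.
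\Endproof

\begin{rem}
The three cases of \cite{De}, Thm.~3.2.2, are the following evaluations, which
result from \eqref{eqgauss}. For a character $\rho$ of $k'^\times$,
$$\beta(\rho)=\left\{\begin{array}{ll}
\rho\chi(-1)\,g((\rho\chi)^{-1})\,g(\chi)\,g(\rho)\,|k'|^{-1}
 &\textrm{if }\rho\neq\1,\chi^{-1},\\
1&\textrm{if }\rho=\1,\\
\chi(-1)\,|k'|&\textrm{if }\rho=\chi^{-1}.
\end{array}\right.$$
In the last two cases, indecomposability forces $k'=k(s)$.
\end{rem}

\section{Gau{\ss} sums and the determinant of the middle convolution}

\subsection{The product formula for tame sheaves.}\label{secprod}
We repeat the argument with another kernel. Let $N$ be the extension by zero of
$\cL_\psi(-tx)$ to $\PP^1_x\times\PP^1_t$. For a sheaf $E$ on $\AA^1$, extended
by zero to $\PP^1$, put
$$\widehat E=R\pr_{*}(E(x)\otimes N)[1].$$
This is the Fourier transform, of which we need only the definition. The
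substitution $u=-tx$ shows that
$\widehat{\cL_\rho}=\cL_{\rho^{-1}}\otimes(\rho(-1)g(\rho))^{\deg}$ on $\GG_m$.
Hence, for every tame module $W$, the restriction of $\widehat W$ to $\GG_m$ is a
tame module of the same rank, and
\begin{equation}\label{eqWhat}
\det(-\sigma,\widehat W)=\epsilon_0(W).
\end{equation}
The role of Lem.~\ref{lemloc} is played by the next lemma. Its proof uses the
familiar degeneration of the Artin-Schreier cover to the Frobenius map.

\begin{lem}\label{lemAS}
Let $E$ be tame at $\infty$. Then $R\Phi(E\otimes N)_{(x_0,\infty)}=0$ if $E$ is
smooth at $x_0$, and also if $x_0=\infty$.
\end{lem}

\proof Make the radicial base change $t=e^{-q}$, and consider the finite map
$$f:\PP^1_w\times\AA^1_e\to\PP^1_x\times\AA^1_e,\qquad x=w^q-e^{q-1}w.$$
It is invariant under the translations $w\mapsto w+ae$ with $a\in k$. Where
$e\neq0$ and $x\neq\infty$, it is the Artin-Schreier cover $z^q-z=tx$, with
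$z=w/e$. All its other fibres are single points. So $N$ is an isotypic component
of $f_*\bQl$, and $E\otimes N$ is a direct summand of $f_*f^*E$. It thus suffices
to show that $f^*E$ has no vanishing cycles at the point above $(x_0,0)$.

If $E$ is smooth at $x_0$, then $f^*E$ is smooth at that point. On the strict
henselization at $x_0=\infty$, the sheaf $E$ is a successive extension of Kummer
sheaves $\cL_\rho$, and
$$f^*\cL_\rho=\cL_\rho(w^q)\otimes\cL_\rho\bigl(1-(e/w)^{q-1}\bigr)$$
is split at $(\infty,0)$. \Endproof

\begin{prop}\label{propprod}{\rm (Deligne, Laumon)}
Let $Z$ be a finite set of closed points of $\AA^1$. Let $E$ be the direct image
on $\PP^1$ of a smooth tame sheaf of rank $r$ on $\AA^1\setminus Z$ which is
unramified at $\infty$. Then
$$\det(-\Frob,R\Gamma(\PP^1,E))^{-1}
=q^{-r}\det(\Frob,E_{\bar\infty})^{-2}\prod_{s\in Z}\epsilon_0(W_s(E)).$$
\end{prop}

\proof Write $W_s=W_s(E)$. Since $N$ vanishes on $x=\infty$, the sheaf
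$E\otimes N$ depends only on $E|_{\AA^1}$.

Let first $t\neq\infty$. Then $E\otimes N$ is split at each finite $x$, and $E$
is smooth at $x=\infty$. Hence
$\Phi_t(\widehat E)=E_{\bar\infty}\otimes\Phi_t(\widehat{\bQl})$. The transform
of the constant sheaf is $\delta_0(-1)[-1]$. So $\widehat E$ has smooth
cohomology on $\GG_m$, and there is a distinguished triangle
$$R\Gamma_c(\AA^1,E)[1]\to\widehat E_{\bar\eta_0}\to E_{\bar\infty}(-1)\to.$$
Its outer terms are unramified. Therefore the rank-one sheaf
$D=\det(\widehat E\otimes(-1)^{\deg})$ on $\GG_m$ extends smoothly to $\AA^1$,
and its Frobenius eigenvalue at $0$ is
\begin{eqnarray*}
c&=&\det(-\Frob,R\Gamma_c(\AA^1,E))^{-1}\cdot q^r\det(-\Frob,E_{\bar\infty})\\
&=&\det(-\Frob,R\Gamma(\PP^1,E))^{-1}\cdot q^r\det(\Frob,E_{\bar\infty})^2.
\end{eqnarray*}
We have to show that $c=\prod_s\epsilon_0(W_s)$.

Let now $t=\infty$. By Lem.~\ref{lemAS} and Prop.~\ref{propvan}(iii),
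$\widehat E_{\bar\eta_\infty}$ is the sum of the stalks
$R\Phi(E\otimes N)_{(s,\infty)}[1]$ over the geometric points $s$ of $Z$. By
\eqref{eqmodel}, and by Lem.~\ref{lemAS} for $A$, the stalk at $s$ does not
change if $E$ is replaced by the sheaf $W_s(x-s)$ over $k(s)$. For that sheaf,
again by Lem.~\ref{lemAS}, it is the only nonzero stalk. The transform of
$W_s(x-s)$ is $\cL_\psi(-st)\otimes\widehat{W_s}$. So $\widehat E$ has the same
$G_\infty$-module as the smooth sheaf
$$P=\bigoplus_{s\in Z}\Ind_{k(s)/k}\bigl(\cL_\psi(-st)\otimes\widehat{W_s}\bigr)
\qquad\textrm{on }\GG_m.$$

Put $a=\sum_{s\in Z}\rk(W_s)\,{\rm Tr}_{k(s)/k}(s)$ and
$$D'=\det(P\otimes(-1)^{\deg})\otimes\cL_\psi(at).$$
The Artin-Schreier factors cancel geometrically, so $D'$ is a tame module. The
sheaf $D\otimes\cL_\psi(at)$ is smooth on $\AA^1$ and has the same
$G_\infty$-module as $D'$. It is therefore tame, hence geometrically constant,
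hence equal to $c^{\deg}$. A tame module is determined by its $G_\infty$-module,
so $D'=c^{\deg}$ too. Evaluating $D'$ at $t=1$ by means of \eqref{eqWhat} gives
$c=\prod_s\epsilon_0(W_s)$. \Endproof

\subsection{Frobenius determinants.}
It remains to apply this to the sheaves $F_y$.

\begin{thm}\label{thmdet}{\rm (Dettweiler)}
Let $F$ be of rank $r$ and in standard form for $\chi$, let
$\MC_\chi(j_*F[1])=j_*H[1]$, and let $y\in U(k)$. Then
$$\det(-\Frob_y,H_{\bar y})=q^{-r}\det(\Frob_\infty,(F_y)_{\bar\infty})^{-2}
\prod_{s\in S\cup y}\epsilon_0(W_s(F_y)),$$
where
\begin{eqnarray*}
\epsilon_0(W_y(F_y))&=&(-g(\chi))^r\det(\Frob_y,F),\\
\epsilon_0(W_s(F_y))&=&\chi\bigl({\rm Nm}_{k(s)/k}(y-s)\bigr)^{\rk W_s(F)}
\,\epsilon_0(W_s(F))\qquad(s\in S).
\end{eqnarray*}
A direct summand $\cJ_n\otimes\Ind_{k'/k(s)}(\cL_\rho\otimes\alpha^{\deg})$
contributes to $\epsilon_0$ the factor
\begin{equation}\label{eqblock}
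|k'|^{n(n-1)/2}\bigl(-\rho(-1)g(\rho)\alpha\bigr)^n.
\end{equation}
The same formulas hold after any finite extension of $k$.
\end{thm}

\proof The group $I_y$ acts on the generic stalk of $F_y$ by a nontrivial scalar
character. So $H^0$ and $H^2$ vanish, and $R\Gamma(\PP^1,F_y)=H_{\bar y}[-1]$ by
Cor.~\ref{corH}. Apply Prop.~\ref{propprod}, which needs no irreducibility and
is therefore available over every extension of $k$. The local factors are read
off from \eqref{eqeps}, using
$$W_y(F_y)=F_{\bar y}\otimes\cL_\chi\otimes\chi(-1)^{\deg},\qquad
W_s(F_y)=W_s(F)\otimes\chi\bigl({\rm Nm}_{k(s)/k}(y-s)\bigr)^{\deg},$$
and the composition factors of $\cJ_n$. \Endproof

\begin{rem}\label{remsigns}
\begin{enumerate}
\item By \eqref{eqWhat}, the number $\epsilon_0(W)$ is the usual local constant
of $W$ with respect to $dx$ (\cite{Laumon}, 3.5; in \cite{Guignard} this
cohomological expression is taken as the definition). We have not used this.
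\item In \cite{De}, Thm.~4.2.3, the factor \eqref{eqblock} is printed without the
inner minus sign if $\rho\neq\1$ (likewise at $y$), and with $-q$ in place of $q$
if $\rho=\1$. Here is a check of our inner sign. Let $k=\FF_4$,
$\psi=(-1)^{\rm Tr}$, $\chi$ cubic, $F=\cL_\chi(x(x-1))$ and $y\notin\FF_2$. Then
$H$ has rank one, and the trace formula gives $\det(-\Frob_y,H_{\bar y})=2$. As
$g(\chi)=-2$, this agrees with the value $(-g(\chi))^3/4$ of Thm.~\ref{thmdet}.
Such signs play no role in what follows.
\end{enumerate}
\end{rem}

\subsection{At most quadratic determinants.}
Let now $q$ be odd and let $\chi$ be the quadratic character. We write
$a\equiv b$ if $a/b\in\pm q^{\ZZ}$. The Gau{\ss} sum $g_0=g(\chi)$, formed over
$k$, satisfies $g_0^2\equiv1$. For a tame module $W$, let $m(W)$ be the algebraic
multiplicity of $-1$ as an eigenvalue of $\theta$.

\begin{lem}\label{lemgauss}
If a tame module $W$ over $k_d$ is self-dual as an $I^t$-module, then
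$g(W)\equiv g_0^{\,d\cdot m(W)}$.
\end{lem}

\proof Each composition factor $(k',\rho,\alpha)$ determines the orbit of $\rho$
under ${\rm Gal}(k'/k_d)$, and $g(\rho)$ depends only on this orbit. An orbit and
its inverse occur equally often. If they are distinct, the product of their
Gau{\ss} sums is $\equiv1$ by \eqref{eqgauss}. The characters $\1$ and $\chi$
contribute $1$ and $g_0^d$.

There remains the case where $\rho^{-1}\neq\rho$ is conjugate to $\rho$. The
Galois group acts freely on the orbit, so the conjugating element has order two.
Thus $|k'|=Q^2$ and $\rho^{Q+1}=\1$, where $Q$ is a power of $q$. Hence $\rho$ is
trivial on $\FF_Q^\times$. The character $\psi$ is trivial on exactly one
$\FF_Q$-line of $k'$, spanned by an element $b$ with $b^Q=-b$. Summing line by
line gives the classical value $g(\rho)=-Q\rho(b)$. This is $\pm Q$, since
$b^2\in\FF_Q$. \Endproof

\begin{lem}\label{lemdet}
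Let $F$ be smooth and tame on $U$, with $F_{\bar\eta_s}$ self-dual as an
$I_s$-module for all $s\in S$. If $\det(\Frob_y,F)\equiv1$ for all closed points
$y$ of $U$, then $(\det F)^{\otimes2}=(q^{2\nu})^{\deg}$ for some $\nu\in\ZZ$.
In particular, $\det(\sigma,F_{\bar\eta_s})\equiv1$ for all $s\in S$.
\end{lem}

\proof By self-duality, $(\det F)^{\otimes2}$ extends smoothly to $\AA^1$. Being
tame, it is of the form $c^{\deg}$. We have $c^{\deg y}\in q^{2\ZZ}$ for all $y$,
and $U$ has closed points of every sufficiently large degree. So
$c\in q^{2\ZZ}$. \Endproof

\begin{thm}\label{thmquad}{\rm (Dettweiler)}
Suppose that the sheaf $F$ on $U$ has the following properties:
\begin{enumerate}
\item $F$ is in standard form for the quadratic character $\chi$.
\item $F_{\bar\eta_s}$ is self-dual as an $I_s$-module for every $s\in S$.
\item $\det(\Frob_y,(j_*F)_{\bar y})\in\pm q^\ZZ$ for every closed point $y$ of
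$\AA^1$.
\end{enumerate}
Then $\MC_\chi(j_*F[1])=j_*H[1]$, where $H$ is smooth on $U$ and has the same
three properties.
\end{thm}

\proof Property (i) for $H$ follows from Cor.~\ref{corH} and from the tameness in
Thm.~\ref{thmlocal}. Dividing an $I^t$-module by its invariants only shortens the
unipotent Jordan blocks, so the module is self-dual if and only if the quotient
is. Put $W_s=W_s(F)$. By Thm.~\ref{thmlocal} and Prop.~\ref{propB} we have
$W_s(H)\simeq W_s\otimes\cL_\chi$ as $I^t$-modules. This gives (ii).

Lem.~\ref{lemdet}, together with (iii) at $s$, shows that
$\det(\sigma,W_s)\equiv1$. This remains true after an extension of constants.
Let $r=\rk F$, and let $m$ be the sum of the $m(W_s)$ over the geometric points
of $S$. For a closed point $y$ of $U$ of degree $n$, apply Thm.~\ref{thmdet} over
$k_n$. The factor at $\infty$ is a value of $(\det F)^{\otimes-2}$, because
$\chi^2=\1$, so it is $\equiv1$. By \eqref{eqeps} and Lem.~\ref{lemgauss}, the
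other factors give
$$\det(\Frob_y,H_{\bar y})\equiv g_0^{\,n(r+m)}.$$
Geometrically, $\det F$ has order at most two. It is ramified at $s$ exactly when
$m(W_s)$ is odd, and at $\infty$ exactly when $r$ is odd. A double cover of
$\PP^1$ has an even number of branch points, so $r+m$ is even. This proves (iii)
for $H$ on $U$.

Finally, let $s\in S$ have degree $d$. Lem.~\ref{lemdet} now applies to $H$ and
gives $\det(\sigma,H_{\bar\eta_s})\equiv1$. It thus suffices to show that
$\det(\sigma,W_s(H))\equiv1$. Applying \eqref{eqB} to the composition factors of
$W_s$, and then Lem.~\ref{lemgauss}, we find
$$\det(\sigma,W_s(H))
=\det(\sigma,W_s)\,\frac{g_0^{\,d\rk W_s}\,g(W_s)}{g(W_s\otimes\cL_\chi)}
\equiv g_0^{\,d\,(\rk W_s+m(W_s)-m(W_s\otimes\cL_\chi))}.$$
Here $m(W_s\otimes\cL_\chi)$ is the multiplicity of the eigenvalue $1$ of
$\theta$ on $W_s$. The eigenvalues other than $\pm1$ come in inverse pairs, so
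the exponent is even. \Endproof

\end{document}
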